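\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\ha}{\widehat a}
\newcommand{\hb}{\widehat b}
\newcommand{\hc}{\widehat c}
\newcommand{\sd}{\mathsf d}
\newcommand{\sa}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Needlets on the ball with nonclassical weights]
{Decomposition of Triebel-Lizorkin and Besov spaces on the ball with nonclassical weights}
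\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The needlet characterization of Triebel-Lizorkin and Besov spaces on the unit ball in $\R^d$ is extended from the weights $w_\mu(x)=(1-|x|^2)^{\mu-1/2}$, $\mu\ge0$, to the orthogonal expansions for $hw_\mu$, where $h$ is any positive function of H\"older order $\alpha$. For $h\in C^\infty$ the kernels are shown to be nearly exponentially localized, and the characterization holds for all indices. For the classical scale of spaces with $0<p\le1$ or $p=\infty$, the critical smoothness of $h$ is found to be $(d+2\mu)|1/p-1/2|-3/2$.
\end{abstract}

\maketitle

\section{Introduction}

A frame of well localized polynomials turns questions about smoothness into questions about the size of coefficients. Kyriazis, Petrushev, and Xu \cite{KPX} proved that such frames, called needlets, characterize the Triebel-Lizorkin and Besov spaces on the unit ball $B^d\subset\R^d$, $d\ge2$, with weight
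$$
w_\mu(x):=(1-|x|^2)^{\mu-1/2},\qquad \mu\ge0 .
$$
Both the spaces and the needlets are built from the orthogonal polynomials of the weight, so their theorem can be formulated for any weight. Its proof, however, rests on an explicit formula \cite{X99} that is special to $w_\mu$.

Our purpose is to prove the theorem for the weights
\begin{equation}\label{weight}
w=hw_\mu,\qquad \min_{B^d}h>0,\qquad \inf_{P\in\Pi_n}\|h-P\|_\infty\le cn^{-\alpha}\quad(n\ge1),
\end{equation}
and to find how large $\alpha>0$ has to be. Here $\Pi_n$ is the space of polynomials of degree at most $n$. By Jackson's theorem every positive $h\in C^\alpha(B^d)$ is allowed. We assume neither symmetry of $h$ nor closeness to a constant.

Let $\mathsf P^w_j(x,y)$ be the kernel of the orthogonal projector of $L_2(w)$ onto $\Pi_j\ominus\Pi_{j-1}$. By a \emph{cutoff} we mean a function $\ha\in C^\infty[0,\infty)$ that is constant on $[0,1/2]$ and vanishes on $[2,\infty)$. Put
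$$
L^w_n(x,y):=\sum_{j\ge0}\ha\Big(\frac jn\Big)\mathsf P_j^w(x,y),\qquad L_n:=L_n^{w_\mu},
$$
$$
\sd(x,y):=\arccos\big(\langle x,y\rangle+\sqrt{1-|x|^2}\sqrt{1-|y|^2}\big),\qquad
W_n(x):=\big(\sqrt{1-|x|^2}+n^{-1}\big)^{2\mu}.
$$
The starting point of \cite{KPX} is the estimate of Petrushev and Xu \cite[Theorem 4.2]{PX2}: for every $k>0$,
\begin{equation}\label{loc}
|L_n(x,y)|\le \frac{c_kn^d}{\sqrt{W_n(x)W_n(y)}\,(1+n\sd(x,y))^k}.
\end{equation}
We show that $L_n^w$ obeys \eqref{loc} whenever $h\in C^\infty(B^d)$. For rougher $h$ the kernel may have a tail, and the main task is to measure it.

Let $F^{s\rho}_{pq}(w)$ and $B^{s\rho}_{pq}(w)$ be defined as in \cite{KPX}, with $\mathsf P_j^w$ in place of the classical kernels (\S\ref{spaces}). Set
$$
D:=d+2\mu,\qquad
\alpha_p:=\begin{cases}D\big(\frac1p-\frac12\big)-\frac32,&0<p\le1,\\[3pt]
(D-1)\big|\frac1p-\frac12\big|-1,&1\le p\le\infty.\end{cases}
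$$
Our main result (Theorem~\ref{main}) is that the needlets of $w$ characterize these spaces, for all $s$ and $q$, provided
\begin{equation}\label{cond}
\alpha>\alpha_p+2\mu|\rho|/d .
\end{equation}
Conversely (Theorem~\ref{sharp}), if $\rho(p-2)\ge0$ and
\begin{equation}\label{fail}
0<\alpha<D\Big|\frac1p-\frac12\Big|-\frac32+2\mu|\rho|/d,
\end{equation}
then the characterization fails for some positive $h\in C^\alpha(B^d)$. In particular:
\begin{itemize}
\item For $h\in C^\infty(B^d)$ it holds for all $s,\rho,p,q$.
\item The number in \eqref{cond} cannot be lowered when it is positive and either $p\le1$, $\rho\le0$, or $p=\infty$, $\rho\ge0$.
\item Let $\rho=0$. The characterization holds for all $1<p<\infty$ and all positive $h\in C^\alpha$ if and only if $\alpha\ge(D-3)/2$. For such $\alpha$ it holds down to the critical index $2D/(D+3+2\alpha)$, and it can fail for every smaller $p$.
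\end{itemize}
For example, every positive H\"older continuous weight on the disk is admissible for $\rho=0$ and $1\le p\le\infty$. We do not settle the case of equality in \eqref{cond}. We also do not know the exact threshold for an individual $p\in(1,\infty)$ or for the other sign of $\rho$. When $\rho=0$ this gap arises only for $\alpha<(D-3)/2$.

The results of \cite{KPX,PX2} have been developed in several directions. Sub-exponential decay for $w_\mu$ is obtained in \cite{IPX}. Kerkyacharian and Petrushev \cite{KP} treat spaces associated with an operator having Gaussian heat kernel bounds, which covers $w_\mu$ by \cite{KePX}. In \cite{BBD} weights are inserted in the norms of such spaces, while the spectral decomposition remains that of the operator. For general $h$ no such operator is known whose eigenspaces are the orthogonal polynomials of $w$. According to Xu's survey \cite{X24}, all known examples of highly localized kernels rely on an addition formula. Near the diagonal, kernels for general weights are studied in \cite{KL}.

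We borrow several ideas. The passage to one more variable underlies Xu's formula \cite{X99}. The use of finite propagation speed goes back to \cite{CGT}. That triangular factors inherit localization is the theme of \cite{KSW}. On the circle, rough weights are handled in \cite{DR,AAD} by combining a perturbation series with estimates for the Riesz projection. The estimate that plays this role here is Proposition~\ref{cone}, and it is the source of the number $3/2$.

Background material and the kernel estimates are stated in \S\ref{prelim}, and the needlets are defined in \S\ref{needlets}. The characterization is proved in \S\ref{spaces} and its sharpness in \S\ref{sharpness}. The proofs of the kernel estimates and of one lemma are deferred to \S\ref{proofs}.

We write $\|\cdot\|_p$ for the norm of $L_p(w_\mu)$, which is equivalent to that of $L_p(w)$. Further, $m(E):=\int_Ew_\mu$, $\tilde\ONE_E:=m(E)^{-1/2}\ONE_E$, and $\lambda:=(D-1)/2$. Positive constants $c,c',\dots$ may depend on $h$, the cutoffs, and the fixed parameters. References to \cite{KPX} follow the numbering of the arXiv version.

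\section{Preliminaries}\label{prelim}

From now on $w$ is as in \eqref{weight}, with $\alpha>0$.

\subsection{The classical weight}
The $\sd$-balls satisfy $m(B_y(r))\sim r^d(r+\sqrt{1-|y|^2})^{2\mu}$ for $r\le\pi$, and
\begin{equation}\label{geom}
\frac{W_n(x)}{W_n(y)}\le c(1+n\sd(x,y))^{2\mu},\qquad
\int_{B^d}\frac{w_\mu(x)\,dx}{(1+n\sd(x,y))^{k}}\le c\frac{W_n(y)}{n^d}\quad(k>D);
\end{equation}
see \cite[\S2]{KPX}. By \cite[Proposition 2.4]{KPX}, for $\gamma\in\R$ and $0<p\le\infty$,
\begin{equation}\label{nik}
\|W_n^{\gamma+1/p}P\|_\infty\le cn^{d/p}\|W_n^\gamma P\|_p,\qquad P\in\Pi_{2n}.
\end{equation}
Fix a cutoff $\ha_0\ge0$ equal to $1$ on $[0,1]$, and let $L_n^0$ be the corresponding classical kernel. It reproduces $\Pi_n$ with respect to $w_\mu$.

\subsection{Distributions and cubature}
Let $\cD:=C^\infty(B^d)$, and identify functions with elements of $\cD'$ through the inner product of $L_2(w)$. A function belongs to $\cD$ exactly when its best $L_2$-approximation from $\Pi_n$ decays faster than every power of $n$ \cite[\S2.4]{KPX}. This property is the same for $w$ and $w_\mu$. By \eqref{nik} and Markov's inequality, the orthogonal expansions for $w$ therefore converge in $\cD$, and hence in $\cD'$. For a polynomial kernel $\Phi$ we write $\Phi*f(x):=\langle f,\overline{\Phi(x,\cdot)}\rangle$.

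Since $w$ is doubling, there are finite sets $\cX_j$, $j\ge0$, partitions $\{R_\xi\}_{\xi\in\cX_j}$ of $B^d$ with $B_\xi(c'2^{-j})\subset R_\xi\subset B_\xi(c2^{-j})$, and numbers $\lambda_\xi\sim m(R_\xi)$ such that
\begin{equation}\label{cub}
\int_{B^d}Pw=\sum_{\xi\in\cX_j}\lambda_\xi P(\xi),\qquad P\in\Pi_{2^{j+2}};
\end{equation}
see \cite[\S11.6]{DaX}. Any such cubature may be used below.

\subsection{Maximal operator}
Let $\cM_tf(x):=\sup_{B\ni x}(m(B)^{-1}\int_B|f|^tw_\mu)^{1/t}$, where $B$ runs over $\sd$-balls. By the Fefferman-Stein inequality, $\cM_t$ is bounded on $L_p(\ell_q)$ if $p<\infty$ and $t<\min\{p,q\}$. Let $0<t\le1$, $\gamma\in\R$, and let $k$ be large. Then \cite[Lemma 4.9]{KPX} gives
\begin{equation}\label{max1}
\sum_{\xi\in\cX_j}\frac{|a_\xi|}{(1+2^j\sd(x,\xi))^k}\le c\cM_t\Big(\sum_{\xi\in\cX_j}|a_\xi|\ONE_{R_\xi}\Big)(x).
\end{equation}
We also need Peetre's inequality
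\begin{equation}\label{max2}
P^*(x):=\sup_y\frac{W_n(y)^\gamma|P(y)|}{(1+n\sd(x,y))^k}\le c\cM_t(W_n^\gamma P)(x),\qquad P\in\Pi_n.
\end{equation}
Indeed, reproducing $P$ by $L_n^0$ and using \eqref{loc} and \eqref{geom}, we get
$$
P^*(x)\le cP^*(x)^{1-t}\int_{B^d}\frac{n^d|W_n(u)^\gamma P(u)|^t}{W_n(u)(1+n\sd(x,u))^{kt}}\,w_\mu(u)\,du,
$$
and the integral is at most $c\cM_t(W_n^\gamma P)(x)^t$.

\subsection{Localized kernels for the weight $w$}
The next two theorems replace \eqref{loc}. They are proved in \S\S\ref{lift}--\ref{completion}.

\begin{theorem}\label{kernel1}
If $0\le\tau<\alpha-(D-3)/2$, then for some $\eps>0$
$$
\int_{B^d}\Big|L_n^w(x,y)-\frac{L_n(x,y)}{h(x)}\Big|(1+n\sd(x,y))^\tau w_\mu(x)\,dx\le cn^{-\eps},\qquad y\in B^d.
$$
If $h\in C^\infty(B^d)$, then $L_n^w$ satisfies \eqref{loc} for every $k$.
\end{theorem}

\begin{theorem}\label{kernel2}
Let $0<p\le\infty$, $\gamma\in\R$, $\alpha>\alpha_p+2\mu|\gamma|$, and $k>0$. Then $L_n^w=L_n'+E_n$, where $L_n'$ satisfies \eqref{loc} with this $k$ and, for some $\eps>0$,
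$$
\Big\|W_n^\gamma\sum_{\xi\in\cX_\nu}\lambda_\xi a_\xi E_n(\cdot,\xi)\Big\|_p\le cn^{-\eps}\Big\|\sum_{\xi\in\cX_\nu}W_n(\xi)^\gamma a_\xi\ONE_{R_\xi}\Big\|_p
$$
for all numbers $a_\xi$, whenever $n\le2^\nu\le4n$.
\end{theorem}

\section{Needlets for the weight $w$}\label{needlets}

Let $\ha,\hb$ be cutoffs supported in $[1/2,2]$ such that
\begin{equation}\label{ab}
|\ha|,|\hb|>0\ \text{ on }[3/5,5/3],\qquad
\overline{\ha(t)}\,\hb(t)+\overline{\ha(2t)}\,\hb(2t)=1\ \text{ on }[1/2,1].
\end{equation}
Every $\ha$ with this support and the first property has such a partner $\hb$. Put $\Phi_0=\Psi_0:=\mathsf P_0^w$. For $j\ge1$ let $\Phi_j$ and $\Psi_j$ be the kernels $L^w_{2^{j-1}}$ with cutoffs $\ha$ and $\hb$. As in \cite{KPX}, the needlets are
$$
\varphi_\xi:=\lambda_\xi^{1/2}\Phi_j(\cdot,\xi),\qquad\psi_\xi:=\lambda_\xi^{1/2}\Psi_j(\cdot,\xi),\qquad\xi\in\cX_j.
$$
They are indexed by the disjoint union $\cX$ of the sets $\cX_j$. The analysis and synthesis operators are
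$$
S_\varphi f:=\{\langle f,\varphi_\xi\rangle\}_{\xi\in\cX},\qquad T_\psi a:=\sum_{\xi\in\cX}a_\xi\psi_\xi .
$$
A needlet of level $j\ge2$ has norm $O(2^{cj})$ and is orthogonal to $\Pi_{2^{j-2}}$. Hence the series $T_\psi a$ converges in $\cD'$ whenever $|a_\xi|\le c2^{cj}$ on $\cX_j$. By \eqref{cub}, $\sum_{\xi\in\cX_j}\langle f,\varphi_\xi\rangle\psi_\xi=\Psi_j*\overline\Phi_j*f$. Summing over $j$ and using \eqref{ab}, we obtain
\begin{equation}\label{rep}
T_\psi S_\varphi f=f,\qquad f\in\cD'.
\end{equation}

\section{Weighted Triebel-Lizorkin and Besov spaces}\label{spaces}

\begin{definition}
Let $s,\rho\in\R$, $0<p,q\le\infty$, and $\gamma:=-\rho/d$. The spaces $F^{s\rho}_{pq}(w)$, $p<\infty$, and $B^{s\rho}_{pq}(w)$ consist of those $f\in\cD'$ for which $\{2^{sj}W_{2^j}^\gamma\,\Phi_j*f\}_{j\ge0}$ belongs to $L_p(\ell_q)$ and to $\ell_q(L_p)$, respectively, with the induced quasi-norms. The spaces $f^{s\rho}_{pq}$ and $b^{s\rho}_{pq}$ of sequences $a=\{a_\xi\}_{\xi\in\cX}$ are defined in the same way by means of $\{2^{sj}u_j\}_{j\ge0}$, where
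$$
u_j:=\sum_{\xi\in\cX_j}|a_\xi|W_{2^j}(\xi)^\gamma\tilde\ONE_{R_\xi}.
$$
\end{definition}

For $h=1$ these are the spaces of \cite{KPX}, and the following theorem is the characterization in \cite[Theorems 4.4 and 5.3]{KPX}.

\begin{theorem}\label{main}
Let $s,\rho\in\R$, $0<p,q\le\infty$, and $\alpha>\max\{0,\alpha_p+2\mu|\rho|/d\}$. Then $S_\varphi:B^{s\rho}_{pq}(w)\to b^{s\rho}_{pq}$ and $T_\psi:b^{s\rho}_{pq}\to B^{s\rho}_{pq}(w)$ are bounded, $T_\psi S_\varphi=Id$, and
$$
\|f\|_{B^{s\rho}_{pq}(w)}\sim\|\{\langle f,\varphi_\xi\rangle\}\|_{b^{s\rho}_{pq}},\qquad f\in\cD'.
$$
The space $B^{s\rho}_{pq}(w)$ does not depend on $\ha$. If $p<\infty$, the same statements hold for $F^{s\rho}_{pq}(w)$ and $f^{s\rho}_{pq}$.
\end{theorem}

\begin{proof}
We follow the scheme of \cite{KPX}. Fix $0<t<\min\{1,p,q\}$. If $a=S_\varphi f$, then $a_\xi=\lambda_\xi^{1/2}\,\overline\Phi_j*f(\xi)$, and \eqref{max2} gives $u_j\le c\cM_t(W_{2^j}^\gamma\overline\Phi_j*f)$. So $S_\varphi$ is bounded on the spaces defined by $\{\overline\Phi_j\}$.

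Now let $a$ belong to one of the sequence spaces, and let $\psi_\xi$ be built from any cutoff $\hb$ supported in $[1/2,2]$, not necessarily related to $\ha$. For $\xi\in\cX_\nu$ we have $\Phi_j*\psi_\xi=0$ if $|j-\nu|>1$. If $|j-\nu|\le1$ and $j,\nu\ge1$, then $\Phi_j*\psi_\xi=\lambda_\xi^{1/2}L^w_{2^{j-1}}(\cdot,\xi)$ with cutoff $\ha(\cdot)\,\hb(2^{j-\nu}\cdot)$. The case $j\nu=0$ is trivial. Theorem~\ref{kernel2} with $k$ large, \eqref{geom}, and \eqref{max1} yield
$$
W_{2^j}^\gamma|\Phi_j*T_\psi a|\le c\sum_{|\nu-j|\le1}\cM_tu_\nu+r_j,\qquad
\|r_j\|_p\le c2^{-j\eps}\sum_{|\nu-j|\le1}\|u_\nu\|_p .
$$
The maximal inequality takes care of the first term. In both $L_p(\ell_q)$ and $\ell_q(L_p)$, the norm of $\{2^{sj}r_j\}$ is at most
$$
\Big(\sum_j\|2^{sj}r_j\|_p^t\Big)^{1/t}\le c\sup_\nu2^{s\nu}\|u_\nu\|_p\le c\|a\| .
$$
Thus $T_\psi$ is bounded, whichever $\ha$ defines the target space. By \eqref{rep}, the norm defined by any one cutoff is dominated by the norm defined by any other. All assertions follow.
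\end{proof}

Suppose that $h\in C^\infty$ and no $\psi_\xi$ vanishes identically. Then, as in \cite{KPX}, one may also measure the coefficients with $|\psi_\xi|$ in place of $\tilde\ONE_{R_\xi}$. Indeed, Theorem~\ref{kernel1} and \cite[Theorem 2.2]{KPX} give $\|\psi_\xi\|_1\ge c\lambda_\xi^{1/2}$, and by \eqref{loc} half of this mass lies within $c2^{-j}$ of $\xi$. Hence \eqref{max2} gives $\tilde\ONE_{R_\xi}\le c\cM_t\psi_\xi$, while \eqref{max1} gives $|\psi_\xi|\le c\cM_t\tilde\ONE_{R_\xi}$. The maximal inequality then applies in both directions.

\section{Sharpness of the smoothness condition}\label{sharpness}

\begin{theorem}\label{sharp}
Assume \eqref{fail}, where either $0<p\le2$ and $\rho\le0$, or $2\le p\le\infty$ and $\rho\ge0$. Let $\ha,\hb$ be as in \S\ref{needlets}. There is a positive $h\in C^\alpha(B^d)$, depending only on $x_1$, such that $T_\psi:b^{s\rho}_{pq}\to B^{s\rho}_{pq}(w)$ is unbounded for all $s$, $q$, and all cubatures \eqref{cub}. If $p<\infty$, the same is true of $T_\psi:f^{s\rho}_{pq}\to F^{s\rho}_{pq}(w)$.
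\end{theorem}

In this section $L_n^w$ has the cutoff $\hc:=\ha\hb$, and $n=2^{j-1}$. Let $e_1:=(1,0,\dots,0)$ and $Q:=\{|x|\le1/2\}$. Let $S_m$ denote the orthogonal projector of $L_2(w_\mu)$ onto $\Pi_m$, and also its kernel. For a bounded function $v=v(x_1)$ and small $\zeta\in\mathbb C$ put
$$
F_n(\zeta):=\sum_m\Big[\hc\Big(\frac mn\Big)-\hc\Big(\frac{m+1}n\Big)\Big]\big(S_m(1+\zeta v)S_m\big)^{-1}S_m(\cdot,e_1),\qquad
\mathcal B_nv:=F_n'(0),
$$
the inverse being taken on $\Pi_m$. If $h=1+\zeta v$ is positive, then $F_n(\zeta)=L_n^w(\cdot,e_1)$. The following lemma is proved in \S\ref{bornproof}.

\begin{lemma}\label{born}
For large $n$ there are $v_n\in C^\infty[-1,1]$ with $\|v_n\|_{C^\alpha}\le cn^\alpha$ and $|\mathcal B_nv_n|\ge c'n^{(D-3)/2}$ on $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $r:=p$ in the first case and $r:=p'$, the conjugate exponent, in the second. Put $\gamma:=-\rho/d$ and $\varkappa:=D(1-1/r)-2\mu|\gamma|$. Then \eqref{fail} says that $\varkappa<(D-3)/2-\alpha$. We first show that boundedness of $T_\psi$ implies
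\begin{equation}\label{nec}
\|L_n^w(\cdot,e_1)\|_{L_r(Q)}=O(n^\varkappa).
\end{equation}
Applying $T_\psi$ to sequences supported on $\cX_j$, we get
\begin{equation}\label{one}
\Big\|W_n^\gamma\sum_{\xi\in\cX_j}\lambda_\xi a_\xi L_n^w(\cdot,\xi)\Big\|_p\le c\Big\|\sum_{\xi\in\cX_j}W_n(\xi)^\gamma a_\xi\ONE_{R_\xi}\Big\|_p .
\end{equation}
Next, for every $k$ and all large $n$,
\begin{equation}\label{samp}
|P(x)|\le c\max_{\xi\in\cX_j}|P(\xi)|(1+n\sd(x,\xi))^{-k},\qquad P\in\Pi_{2n}.
\end{equation}
To see this, let $h_n\in\Pi_n$ be a best approximation to $h$. By \eqref{cub},
$$
h_n(x)P(x)=\sum_{\xi\in\cX_j}\lambda_\xi L^0_{3n}(x,\xi)P(\xi)+\int_{B^d}L^0_{3n}(x,\cdot)(h_n-h)Pw_\mu .
$$
Hence the function $P^*$ from \eqref{max2}, taken with $\gamma=0$, is at most the right side of \eqref{samp} plus $cn^{-\alpha}P^*$. The last term can be absorbed.

In the first case we use \eqref{one} with a single $\xi$, and then \eqref{samp} for $L_n^w(x,\cdot)$ at $e_1$. Since $W_n(e_1)=n^{-2\mu}$, this gives $\|W_n^\gamma L_n^w(\cdot,e_1)\|_p\le cn^\varkappa$. In the second case we evaluate the polynomial in \eqref{one} at $e_1$ by means of \eqref{nik}. By duality,
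$$
\Big(\sum_{\xi\in\cX_j}\lambda_\xi|W_n(\xi)^{-\gamma}L_n^w(e_1,\xi)|^{r}\Big)^{1/r}\le cn^\varkappa,
$$
and \eqref{samp} gives $\|W_n^{-\gamma}L_n^w(\cdot,e_1)\|_r\le cn^\varkappa$. As $W_n\sim1$ on $Q$, \eqref{nec} follows.

Suppose now that \eqref{nec} holds for $h=1+v(x_1)$ whenever $v\in C^\alpha[-1,1]$ is real and $\|v\|_\infty\le1/2$. Fix such a $v$. The function $F_n$ is holomorphic in $|\zeta|<2$, and $\|F_n(\zeta)\|_\infty\le cn^D$ for $|\zeta|\le1$ by \eqref{nik}. Thus the functions
$$
u_n(\zeta):=\max\Big\{0,\frac{\log\|F_n(\zeta)\|_{L_r(Q)}}{\log n}-\varkappa\Big\}
$$
are subharmonic and uniformly bounded in the unit disk. They tend to $0$ at each point of $[-1,1]$. Harmonic majorization in the two half-disks and dominated convergence give $\limsup_nu_n(\zeta)\le c|\zeta|$. The area mean inequality and Fatou's lemma then give $\limsup_n\max_{|\zeta|\le\delta}u_n(\zeta)\le c\delta$ for small $\delta$. By subharmonicity,
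$$
\|F_n'(0)\|_{L_r(Q)}\le\delta^{-1}\max_{|\zeta|=\delta}\|F_n(\zeta)-F_n(0)\|_{L_r(Q)}.
$$
So $\|\mathcal B_nv\|_{L_r(Q)}=O(n^{\varkappa+\eps})$ for every $\eps>0$. The maps $\mathcal B_n$ are linear, and the Banach-Steinhaus theorem yields $\|\mathcal B_nv\|_{L_r(Q)}\le cn^{\varkappa+\eps}\|v\|_{C^\alpha}$ for all $v\in C^\alpha$. For small $\eps$ this contradicts Lemma~\ref{born}.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Passage to a boundary point}\label{lift}
In proving Theorems~\ref{kernel1} and \ref{kernel2} we may assume that $n$ is large and that $2c_*\le h\le1/2$ with $c_*>0$. A \emph{factor} is a measurable function $g$ on $B^d$ with $c_*\le g\le1$. We fix $y\in B^d$; all estimates will be uniform in $y$.

Write $X=(x,x_{d+1})$. For $\mu>0$ let $\Omega:=B^{d+1}$ and $d\sigma:=c(1-|X|^2)^{\mu-1}dX$. For $\mu=0$ let $\Omega$ be the sphere $S^d$ and $\sigma$ a multiple of its surface measure. We normalize $\sigma$ so that $x$ has distribution $w_\mu\,dx$, and denote by $\EE$ the conditional expectation given $x$. It maps $\Pi_m(\Omega)$ onto $\Pi_m$. The symbol $\|\cdot\|$ stands for the norm of $L_2(\sigma)$ and for operator norms on Hilbert spaces. Put
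$$
Y:=(y,\sqrt{1-|y|^2}),\qquad z=\cos\theta:=\langle X,Y\rangle .
$$
Then $\theta\ge\sd(x,y)$, and $z$ has distribution $c(1-z^2)^{\lambda-1/2}dz$. In particular, $\sigma\{\theta\le r\}\le cr^D$.

Let $P_j$ be the orthogonal projector of $L_2(\sigma)$ onto $V_j:=\Pi_j(\Omega)\ominus\Pi_{j-1}(\Omega)$. Put $K_m:=\sum_{j\le m}P_j$, $N:=\sum_jjP_j$, and $\cN:=N+\lambda$. We use two classical facts \cite{DuX}. First, $\cN^2-\lambda^2$ is the differential operator associated with the form $\int\Gamma(f_1,f_2)\,d\sigma$, where
$$
\Gamma(f_1,f_2):=\langle\nabla f_1,\nabla f_2\rangle-\langle X,\nabla f_1\rangle\langle X,\nabla f_2\rangle .
$$
Second, if $X=zY+\sqrt{1-z^2}\,X'$ with $X'\perp Y$, then $L_2(\sigma)$ has an orthonormal basis
\begin{equation}\label{basis}
p_i^{\lambda+k}(z)(1-z^2)^{k/2}Q_{k,l}(X')\in V_{i+k}.
\end{equation}
Here $p_i^\nu$ is a positive multiple of the Gegenbauer polynomial $C_i^\nu$, and the $Q_{k,l}$ are orthogonal polynomials of degree $k$, with $Q_{0,1}=1$. We write $p_i:=p_i^\lambda$.

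The polynomial $\phi_\ell:=\sum_j\ha_0(j/\ell)p_j(1)p_j(z)$ represents evaluation at $Y$ on $\Pi_\ell(\Omega)$. It satisfies
\begin{equation}\label{phi}
\phi_\ell(Y)\sim\ell^D,\qquad|\phi_\ell|\le c_k\ell^D(1+\ell\theta)^{-k},
\end{equation}
and the upper bound holds for any cutoff \cite{PX1}. Put $\phi:=\phi_{2n}$.

For a factor $g$ let $G_m^g:=(K_mgK_m)^{-1}K_m$, with $G_m^g:=0$ for $m<0$. Its kernel is the reproducing kernel of $\Pi_m(\Omega)$ in $L_2(g\sigma)$. We have $\|G_m^g\|\le1/c_*$ and
\begin{equation}\label{res}
G_m^{g_1}-G_m^{g_2}=G_m^{g_1}(g_2-g_1)G_m^{g_2}.
\end{equation}
The polynomial $\EE G_m^g\phi\in\Pi_m$ represents evaluation at $y$ in $L_2(gw_\mu)$. Summation by parts gives
\begin{equation}\label{lifted}
L_n^{gw_\mu}(\cdot,y)=\EE M^g\phi,\qquad M^g:=\sum_m\sa_mG_m^g,\qquad \sa_m:=\ha\Big(\frac mn\Big)-\ha\Big(\frac{m+1}n\Big).
\end{equation}
Here $\sa_m=0$ unless $n/4\le m\le2n$, and $\sum|\sa_m|\le c$. The function $\sa(t):=\sum\sa_me^{imt}$ obeys $|\sa(t)|\le c_k(1+n|t|)^{-k}$, where $|t|$ denotes the distance to $0$ in $\T:=\R/2\pi\mathbb Z$.

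\subsection{Local operators}
An operator $T$ on $L_2(\sigma)$ has \emph{reach} $r$ if $\ONE_{\{\theta\in I\}}T\ONE_{\{\theta\in J\}}=0$ whenever $\operatorname{dist}(I,J)>r$. Reaches add under composition and are preserved by adjoints. Let $[T]_R$ be the distance in norm from $T$ to the operators of reach $R/n$. We call a family $T=T_n$ \emph{local} if $\|T\|\le c$ and $[T]_R\le c_kR^{-k}$ for all $k$.

The operator $\cos t\cN$ has reach $|t|$. For completeness, let $f$ be a real polynomial, $u:=\cN^{-1}\sin(t\cN)f$, and let $\Xi$ be a smooth function of $z$ with $|\partial_\theta\Xi|\le a$. The energy $\mathcal E(t):=\int e^{2\Xi}(u_t^2+\Gamma(u,u)+\lambda^2u^2)\,d\sigma$ satisfies
$$
|\mathcal E'|=4\Big|\int e^{2\Xi}u_t\,\Gamma(\Xi,u)\,d\sigma\Big|\le2a\mathcal E .
$$
Hence $\|e^\Xi\cos(t\cN)f\|\le e^{a|t|}\|e^\Xi f\|$. It remains to let $\Xi$ approximate $a\operatorname{dist}(\theta,J)$ and to let $a\to\infty$.

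By the cosine transform, $F(N/n)$ is local if $F\in C_c^\infty[0,\infty)$ is constant near $0$. The function $F$ may depend on $n$ as long as these properties hold uniformly.

By central symmetry, multiplication by a real linear form in $X$ equals $A+A^*$, where the \emph{raising part} $A$ maps $V_j$ into $V_{j+1}$. Therefore
$$
\cos(t\cN)(A+A^*)=\cos t\,(A+A^*)\cos t\cN-\sin t\,(A-A^*)\sin t\cN,
$$
so $(A-A^*)\sin t\cN$ has reach $|t|$ too. Given $0<\vartheta<1$, take two functions in $C_c^\infty(0,\infty)$, with values in $[0,1]$, whose Fourier transforms are $O(e^{-2|t|^\vartheta})$. We require that the first equal $1$ on $[1/10,10]$ and be supported in $[1/20,20]$, and that the second equal $1$ on $[1/40,40]$. Let $\chi$ and $\tilde\chi$ be these functions of $N/n$.

Use the cosine transform for $(A+A^*)\tilde\chi$ and the sine transform for $(A-A^*)\tilde\chi$. It follows that each of $A\tilde\chi$, $A^*\tilde\chi$, and $\chi$ has the form $\int_0^\infty T_t\,dt$, where $T_t$ has reach $t/n$ and $\int e^{t^\vartheta}\|T_t\|\,dt\le c$. In particular, these operators are local.

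A \emph{word} is a product of the raising parts of $x_1,\dots,x_d$ and their adjoints. If a word $\mathsf w$ has length $l\le n/40$, then inserting $\tilde\chi$ after each letter does not change $\mathsf w\chi$. Since $t^\vartheta$ is subadditive,
\begin{equation}\label{word}
[\mathsf w\chi]_R\le c^{l+1}e^{-R^\vartheta},\qquad l\le n/40 .
\end{equation}

\subsection{Polynomial factors}

\begin{lemma}\label{poly}
Let $g\in\Pi_\Lambda$, $\Lambda\ge1$, be a factor. There is an operator $U$ such that $UU^*=1/g$, $G_m^g=UK_mU^*$ for all $m$, and
\begin{equation}\label{Uloc}
[U\chi]_R+[U^*\chi]_R\le c\Lambda\exp\big(-c'(R^\vartheta/\Lambda)^{1/2}\big).
\end{equation}
Let $\Psi=F(N/n)$, where $F$ is smooth, constant on $[0,1/8]$, and zero on $[2,\infty)$. Then for $0<\eps<1$ and $k>0$,
\begin{equation}\label{UPsi}
\|U\Psi U^*-g^{-1}\Psi\|\le c\Lambda^2n^{\eps-1},\qquad[U\Psi U^*]_{\Lambda n^\eps}\le cn^{-k}.
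\end{equation}
The constants do not depend on $g$ or $\Lambda$.
\end{lemma}

\begin{proof}
Let $H:=\sum_jG_j^gP_j$ and $H_0:=\sum_jP_jG_j^gP_j$. For $f\in V_j$, the polynomial $G_j^gf$ is orthogonal to $\Pi_{j-1}(\Omega)$ in $L_2(g\sigma)$, and its squared norm there is $\langle H_0f,f\rangle$. Hence $U:=HH_0^{-1/2}$ is a unitary map of $L_2(\sigma)$ onto $L_2(g\sigma)$ that preserves every $\Pi_m(\Omega)$. Thus $U^{-1}=U^*g$ and $G_m^gg=UK_mU^{-1}$, which gives the two identities.

Put $v:=1-g$. The Neumann series shows that $H=\sum_{i\ge0}H^{(i)}$, where $H^{(i)}:=\sum_j(K_jv)^iP_j$. The absolute values of the monomial coefficients of $v$ sum to at most $c^\Lambda$. So $v^i$ is a combination of products of $i$ words, with absolute coefficient sum at most $c^{i\Lambda}$. The operator $H^{(i)}$ retains exactly those products in which no partial product, read from the right, raises the degree. This rule does not depend on $j$. Moreover, $H^{(i)}$ has at most $i\Lambda+1$ block diagonals with respect to $\bigoplus V_j$, each of norm at most $(1-c_*)^i$.

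For $r\ge1$ define $U_r$ like $U$, with two changes. Replace $H$ by $\sum_{i\le r}H^{(i)}$ and $H_0$ by the main diagonal of this sum. Also replace $t^{-1/2}$ by its Taylor polynomial of degree $r$ at $1/c_*$. Since $0\le K_jvK_j\le1-c_*$, both $H_0$ and its truncation have spectrum in $[1,1/c_*]$. Hence
$$
\|U-U_r\|\le c\Lambda e^{-c'r}.
$$
The operator $U_r$ is a combination of words of length at most $l:=2\Lambda r^2$, with absolute coefficient sum at most $c^{l}$.

Estimate \eqref{Uloc} is trivial if $R\ge\pi n$ or if $R^\vartheta/\Lambda$ is bounded. Otherwise it follows from \eqref{word} with $r:=\lfloor c''(R^\vartheta/\Lambda)^{1/2}\rfloor$ and $c''$ small.

In \eqref{UPsi} we may assume $\Lambda n^\eps<\pi n$. Take $r:=\lceil\log^2n\rceil$. Then $l=o(n)$ and $\|U-U_r\|=O(n^{-k})$ for all $k$. Summing over diagonals gives $\|[\Psi,U_r^*]\|\le cl^2/n$. Since $U\Psi U^*-g^{-1}\Psi=U[\Psi,U^*]$, the first estimate follows. Also $[\Psi,U_r^*]=\chi[\Psi,U_r^*]\chi$, so
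$$
U\Psi U^*=g^{-1}\Psi+U\chi\,[\Psi,U^*\chi]+O(n^{-k}).
$$
Apply \eqref{Uloc} with $R=\Lambda n^\eps/3$ and $\vartheta=1-\eps/2$. Then $R^\vartheta/\Lambda\ge cn^{\eps/2}$, and the second estimate follows.
\end{proof}

\subsection{A weighted estimate for the partial sums}
We now treat all degrees $m$ at once. For $F=\sum_mF_me^{imt}\in L_2(\Omega\times\T)$ let
$$
\cG^gF:=\sum_mG_m^gF_me^{imt},\qquad\cK:=\cG^1 .
$$
Let $N_g$ be the analogue of $N$ in $L_2(g\sigma)$, and let $\cR$ be the projection onto nonnegative frequencies in $t$. Then
\begin{equation}\label{riesz}
\cG^g=e^{itN_g}\,\cR\,e^{-itN_g}g^{-1}.
\end{equation}
For $0<\eta\le2$ put $\Delta_\eta:=\cos(t+i\eta)-z$. Writing it as a product of two sines, we see that
\begin{equation}\label{Delta}
|\Delta_\eta|\sim(|t-\theta|+\eta)(|t+\theta|+\eta).
\end{equation}
Fix $0<\beta<1/2$. Let $\eta=L/n$ with $1\le L\le n$, and set $\omega:=|\Delta_\eta|^\beta$ and $\|F\|_\omega:=\|\omega F\|_{L_2(\Omega\times\T)}$. Splitting the range of $\theta$ into intervals of length $\max\{r,\eta\}$ shows that an operator $T$ of reach $r$ satisfies $\|T\|_\omega\le c(1+r/\eta)\|T\|$. By telescoping, every operator $T$ on $L_2(\sigma)$ satisfies
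\begin{equation}\label{Tomega}
\|T\|_\omega\le c\|T\|+c\sum_{i\ge0}2^i[T]_{2^iL}.
\end{equation}

\begin{proposition}\label{cone}
$\|\cK\chi F\|_\omega\le c\|F\|_\omega$, with $c$ independent of $n$ and $L$.
\end{proposition}

\begin{proof}
Let $\cH_0\subset L_2(\sigma)$ consist of the functions of $z$, and let $\EE_0$ be the orthogonal projector onto it. This projector commutes with $N$ and with functions of $z$. In Steps 1--3 we show that $\cK$ is bounded in $\|\cdot\|_\omega$ on functions with values in $\cH_0^\perp$.

\emph{Step 1: factorization of $\Delta_\eta$.}
Let $A$ be the raising part of $z$. For fixed $k,l$, it acts on the functions \eqref{basis} as a weighted shift, with squared weights
$$
\frac14\Big(1-\frac{\nu(\nu-1)}{(i+\nu)(i+\nu+1)}\Big),\qquad\nu=\lambda+k .
$$
On $\cH_0^\perp$ we have $k\ge1$, so $\nu>1$ and the weights increase with $i$. Hence $\|A\|\le1/2$ and $A^*A\ge AA^*$ there. Put $C_0:=\frac12e^\eta-A$ and $C_1:=\frac12e^{-\eta}-A^*$. Then $C_0$ is invertible and
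$$
C_0^*C_0-C_1^*C_1=\sinh\eta\,(\cosh\eta-z)+A^*A-AA^*\ge\sinh\eta\,(\cosh\eta-1).
$$
So for every $\eta>0$ the operator $Z:=C_1C_0^{-1}$ has norm less than $1$, and
\begin{equation}\label{pencil}
e^{-itN}\Delta_\eta e^{itN}=e^{-it}(1+e^{2it}Z)C_0 .
\end{equation}

\emph{Step 2: a local estimate.}
Let $0<\delta\le\delta'\le3$. Partition $\T$ into sets $J_r$, $r=2^i\sqrt\delta$, $i\ge0$, where $J_r:=\{r/2<|\sin t|\le r\}$ for $i\ge1$ and $J_r:=\{|\sin t|\le r\}$ for $i=0$. Let
$$
E:=\{|\Delta_\eta|\le\delta,\ t\in J_r\},\qquad E':=\{|\Delta_\eta|\ge\delta',\ t\in J_{r'}\}.
$$
We claim that
\begin{equation}\label{block}
\|\ONE_E\cK\ONE_{E'}\|\le c(\delta/\delta')^{1/2}.
\end{equation}
Assume $E\ne\emptyset$, and put $\eta':=\delta/r\le r$ and $\Delta:=\Delta_{\eta'}$. By \eqref{Delta}, $\min_\pm|t\pm\theta|+\eta\le c\eta'$ on $E$. In particular $\eta\le c\eta'$, so $|\Delta|\ge c\delta'$ on $E'$.

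The real part of $-i\sin(t+i\eta')/\Delta$ is the mean of the Poisson kernels of radius $e^{-\eta'}$ at $t+\theta$ and $t-\theta$. It is positive everywhere and at least $c/\eta'$ on $E$. Take a smooth $b_0\ge0$ that is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. With
$$
b(t):=-ir^{-1}\sin(t+i\eta')\,b_0(r^{-1}\sin t)
$$
we obtain $\ONE_E\le c\delta\operatorname{Re}(b/\Delta)$ and $|b^{(l)}|\le c_lr^{-l}$. For $F$ supported in $E'$ it follows that
$$
\|\ONE_E\cK F\|^2\le c\delta\,|\langle\cK b\Delta^{-1}\cK F,F\rangle|
\le c\frac{\delta}{\delta'}\,\|\ONE_{J_{r'}}\Delta\cK b\Delta^{-1}\cK\ONE_{J_{r'}}\|\,\|F\|^2 .
$$
By \eqref{riesz} and \eqref{pencil} for $\eta'$, the last operator has the same norm as $S(Z)$, where
$$
S(\zeta):=\ONE_{J_{r'}}(1+\zeta e^{2it})\,\cR\,\frac{e^{it}b}{1+\zeta e^{2it}}\,\cR\ONE_{J_{r'}}.
$$
Note that $C_0$ cancels, because it commutes with $\cR$ and $b$. The function $S$ is a power series in $\zeta$ whose coefficients are operators on $L_2(\T)$. By the unitary dilation theorem \cite{SF}, $\|S(Z)\|\le\sup_{|\zeta|<1}\|S(\zeta)\|$.

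To bound this supremum, let $f$ be a scalar function supported in $J_{r'}$, and put $\varphi:=e^{it}b\,(1+\zeta e^{2it})^{-1}\cR f$. Then
$$
(1+\zeta e^{2it})\cR\varphi=\cR(e^{it}b\,\cR f)-\zeta\big(\widehat\varphi(-1)e^{it}+\widehat\varphi(-2)\big).
$$
Since $|J_{r'}|\le cr'$, it suffices to prove that $|\widehat\varphi(-l)|\le c\|f\|_{L_1}/r'$ for $l=1,2$. Moving $\cR$ to the other factor, we get
$$
|\widehat\varphi(-l)|\le\int_\T|f|\,\Big|(I-\cR)\frac{e^{ilt}b}{1+\zeta e^{2it}}\Big|\,dt .
$$
Write $(I-\cR)(e^{ilt}b)=B(e^{-it})$, with $B$ holomorphic in the unit disk. The Fourier coefficients of $b$ are $O(r(1+r|m|)^{-3})$, and $b$ is supported in $\{|\sin t|\le2r\}$. Together with Cauchy's integral, this gives
$$
|B(\xi)|\le c,\qquad|B'(\xi)|\le\frac c{r+\operatorname{dist}(\xi,\{\pm1\})}.
$$
Now $(1+\zeta e^{2it})^{-1}$ is the mean of $(1-\xi e^{it})^{-1}$ over the two roots of $\xi^2=-\zeta$, and
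$$
\Big|(I-\cR)\frac{e^{ilt}b}{1-\xi e^{it}}\Big|=\Big|\frac{B(e^{-it})-B(\xi)}{e^{-it}-\xi}\Big|\le\frac c{r+|\sin t|}.
$$
Here we used the bound for $B'$ if $|e^{-it}-\xi|\le(r+|\sin t|)/2$, and the bound for $B$ otherwise. As $r+|\sin t|\ge r'/2$ on $J_{r'}$, this proves \eqref{block}.

\emph{Step 3: summation.}
By \eqref{riesz}, the kernel of $\cK$ in the variable $t$ has norm at most $c/|t-t'|$. So the norm in \eqref{block} is also at most $c\min\{r/r',r'/r\}^{1/2}$. Schur's test in the indices $r,r'$ gives
$$
\|\ONE_{\{|\Delta_\eta|\le\delta\}}\cK\ONE_{\{|\Delta_\eta|\ge\delta'\}}\|\le c(\delta/\delta')^{1/2}\big(1+\log(\delta'/\delta)\big).
$$
Since $\cK$ is self-adjoint and $\beta<1/2$, a second Schur test, over the dyadic level sets of $|\Delta_\eta|$, gives the weighted bound on $\cH_0^\perp$.

\emph{Step 4: functions of $z$.}
Let $A'$ be the raising part of $z':=\langle X,Y'\rangle$, where $Y'\perp Y$ is a unit vector. From $C_j^\lambda=\frac\lambda{j+\lambda}(C_j^{\lambda+1}-C_{j-2}^{\lambda+1})$ and \eqref{basis} we get $A'C_j^\lambda=\frac\lambda{j+\lambda}z'C_j^{\lambda+1}\in\cH_0^\perp$. Hence
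$$
\varpi(j):=\|A'p_j\|^2=c\,\frac{(j+2\lambda)(j+2\lambda+1)}{(j+\lambda)(j+\lambda+1)} .
$$
On functions with values in $\cH_0$ we therefore have
$$
\cK\chi=\EE_0\,\big(\tilde\chi\varpi(N)^{-1}\big)\,(A'\chi)^*\,e^{-it}\cK e^{it}\,(A'\tilde\chi).
$$
The three operators in parentheses are local, and $\cK$ on the right acts in $\cH_0^\perp$. The result follows from \eqref{Tomega}.
\end{proof}

\subsection{Perturbation of the factor}
Let $\mathcal F_n$ be the space of functions $F=\sum_{n/4\le m\le2n}F_me^{imt}$. It is invariant under $\cG^g$ and under multiplication by bounded functions of $X$.

\begin{lemma}\label{near}
There are $L\ge1$ and $\delta_0>0$, depending on $h$ and $\beta$, such that $\|\cG^g\|_\omega\le c$ on $\mathcal F_n$ for all large $n$ and all factors $g$ with $\|g-h\|_\infty\le\delta_0$.
\end{lemma}

\begin{proof}
Let $g_0$ be a polynomial factor. Take $U$ and $\Psi$ from Lemma~\ref{poly}, with $F=1$ on $[0,1/8]$ and $F=0$ on $[1/4,\infty)$. On $\mathcal F_n$,
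$$
\cG^{g_0}=g_0^{-1}\Psi+(U\Psi U^*-g_0^{-1}\Psi)+(U\chi)\,\cK\chi\,(I-\Psi)(U\chi)^* .
$$
Since $\max\omega/\min\omega\le cn^{2\beta}$, the weighted norm of the middle term tends to $0$ as $n\to\infty$, by \eqref{UPsi}. Since $\|U\|\le c_*^{-1/2}$, estimates \eqref{Uloc} and \eqref{Tomega} bound $\|U\chi\|_\omega$ independently of $g_0$, once $L\ge L(g_0)$. By Proposition~\ref{cone} there is a constant $C$, \emph{independent of $g_0$}, such that $\|\cG^{g_0}\|_\omega\le C$ for $L=L(g_0)$ and $n\ge n(g_0)$.

Now put $\delta_0:=1/(4C)$ and choose $g_0$ with $\|g_0-h\|_\infty\le\delta_0$. By \eqref{res}, $\|\cG^g\|_\omega\le C+\frac12\|\cG^g\|_\omega$.
\end{proof}

Let $\varrho_\ell:=\phi_\ell/\phi_\ell(Y)$ for integers $\ell\ge1$, and let $\varrho_{1/2}:=1$. Given factors $g_1,g_2$, define
$$
e:=(M^{g_1}-M^{g_2})\phi,\qquad E^{(\ell)}(\cdot,y):=\EE(\varrho_\ell e),\qquad E:=E^{(1/2)}.
$$
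We regard these kernels as integral operators with respect to $w_\mu$.

\begin{lemma}\label{pert}
For each $\eps>0$ there is $\delta_0>0$ with the following property. If $\|g_i-h\|_\infty\le\delta_0$ for $i=1,2$ and $v:=g_2-g_1$, then
\begin{gather}
\int_{R\le1+n\theta\le2R}|e|\,d\sigma\le cn^\eps R^{(D-3)/2}\|v\|_\infty,\qquad R\ge1,\label{L1}\\
\|E\|_{2\to2}\le c\|v\|_\infty,\qquad\|E-E^{(\ell)}\|_{2\to2}\le cn^\eps\frac\ell n\|v\|_\infty,\qquad1\le\ell\le n.\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
Let $|F|_q$ denote the norm of $L_q(\T;L_2(\sigma))$. If $F$ has no frequencies above $3n$, then neither has $e^{-itN_g}g^{-1}F$, and $\cR$ in \eqref{riesz} acts as convolution with a Dirichlet kernel. For such $F$,
\begin{equation}\label{log}
|\cG^gF|_q\le c\log n\,|F|_q,\qquad q=1,\infty .
\end{equation}

Let $1\le\ell\le n$ and $Q_\ell:=\cos\ell t-\cos\ell\theta$. By Markov's inequality $|Q_\ell|\le\min\{2,\ell^2|\cos t-z|\}$, so $|Q_\ell|\le c\ell^{2\beta}\omega$. Since $\cos\ell\theta\in\Pi_\ell(\Omega)$, the operator function $e^{-itN_g}Q_\ell e^{itN_g}$ is a trigonometric polynomial of degree at most $\ell$. The range of its commutator with $\cR$ consists of trigonometric polynomials of degree at most $\ell$. Hence, for $g=g_1,g_2$ and $F\in\mathcal F_n$, Lemma~\ref{near} gives
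$$
|[Q_\ell,\cG^g]F|_\infty\le c\ell^{1/2}\big(|Q_\ell\cG^gF|_2+|\cG^gQ_\ell F|_2\big)\le c\ell^{1/2+2\beta}\|F\|_\omega .
$$
Together with \eqref{log}, this shows that $\cG^g$ has norm at most $c\log n$ on $\mathcal F_n$ equipped with
$$
\|F\|_*:=|Q_\ell F|_\infty+\ell^{1/2+2\beta}\|F\|_\omega .
$$
By \eqref{phi}, $\|\sa\phi\|_*\le c(\ell/n)^{1/2+2\beta}n^{D/2}$. By \eqref{res}, $e$ is the value of $\cG^{g_1}v\cG^{g_2}(\sa\phi)$ at $t=0$. Therefore
$$
\|(1-\cos\ell\theta)e\|\le c\log^2n\,(\ell/n)^{1/2+2\beta}n^{D/2}\|v\|_\infty .
$$
We use this on $\{1/\ell\le\theta\le\pi/\ell\}$ for dyadic $\ell$. On $\{\theta\le2/n\}$ we use $\|e\|\le cn^{D/2}\|v\|_\infty$, which follows from \eqref{res}. With $\beta$ close to $1/2$, the Cauchy-Schwarz inequality gives \eqref{L1}.

The operator $E$ is the restriction of $M:=M^{g_1}-M^{g_2}$ to functions of $x$. This gives the first bound in \eqref{L2}. For the second, write $x_{d+1}=u\sqrt{1-|x|^2}$. Then $\sigma$ is the product of $w_\mu\,dx$ and a probability measure in $u$. If $Z_k$ are the orthonormal polynomials of the latter, then
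$$
\Pi_m(\Omega)=\bigoplus_kZ_k(u)(1-|x|^2)^{k/2}\Pi_{m-k},
$$
and this sum is orthogonal in $L_2(g\sigma)$ for every factor $g$. So the kernel of $M$ has the form $\sum_kZ_k(u)Z_k(u')M_k(x,x')$. Since $u=1$ at $Y$ and $\ha_0\ge0$, we have
$$
e=\sum_kZ_k(u)Z_k(1)M_k(x,y),\qquad\varrho_\ell=\sum_iZ_{k_i}(u)Z_{k_i}(1)r_i(x)r_i(y),
$$
where the $Z_{k_i}r_i\in\Pi_{2\ell}(\Omega)$ are real and do not depend on $y$.

Define $Vf:=\{Z_{k_i}(1)Z_{k_i}(u)r_i(x)f(x)\}_i$. Since $\varrho_\ell(Y)=1$, we have $\sum_iZ_{k_i}(1)^2r_i^2=1$. So $V$ is an isometry of $L_2(w_\mu)$ into $\bigoplus_iL_2(\sigma)$, and it commutes with functions of $x$. Moreover,
$$
E^{(\ell)}(x,y)=\sum_iZ_{k_i}(1)^2r_i(x)M_{k_i}(x,y)r_i(y).
$$
Thus $E^{(\ell)}=V^*MV$ and $E-E^{(\ell)}=V^*[V,M]$, where $M$ acts componentwise.

The function $V(t):=e^{-itN_g}Ve^{itN_g}$ is a bounded trigonometric polynomial of degree at most $2\ell$. Its commutator with $\cR$ has kernel $(V(t)-V(t'))/(1-e^{i(t-t')})$, which is $O(\ell)$ by Bernstein's inequality. So $|[V,\cG^g]F|_\infty\le c\ell|F|_1$. Finally, $[V,M]f$ is the value at $t=0$ of
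$$
[V,\cG^{g_1}]\,v\,\cG^{g_2}(\sa f)+\cG^{g_1}v\,[V,\cG^{g_2}](\sa f).
$$
As $|\sa f|_1\le c\|f\|_2/n$, \eqref{log} completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{kernel1} and \ref{kernel2}}\label{completion}
For $\tau\ge0$ write
$$
\|E\|_{(\tau)}:=\sup_y\int_{B^d}|E(x,y)|(1+n\sd(x,y))^\tau w_\mu(x)\,dx .
$$
If $E(\cdot,y)=\EE f$, then the integral is at most $\int|f|(1+n\theta)^\tau d\sigma$. We also record the following consequence of \eqref{loc} and \eqref{geom}, obtained by reproducing $E(\cdot,y)$ with $L^0_{2n}$:
\begin{equation}\label{point}
\text{if $E(\cdot,y)\in\Pi_{2n}$ and $\|E\|_{(k+\mu)}\le c$, then $E$ satisfies \eqref{loc}.}
\end{equation}

For dyadic $\Lambda\le2n$ let $h_\Lambda\in\Pi_\Lambda$ be a real best approximation to $h$, and let $h_\Lambda:=h$ for $\Lambda>2n$. Let $\kappa>0$ be small, and let $\Lambda_0$ be the dyadic number in $[n^\kappa,2n^\kappa)$. For $\Lambda\ge\Lambda_0$ the $h_\Lambda$ are factors, and they tend to $h$ uniformly as $n\to\infty$. Let $e_\Lambda$, $E_\Lambda$, and $E_\Lambda^{(\ell)}$ correspond to $g_1=h_{2\Lambda}$ and $g_2=h_\Lambda$. By \eqref{lifted},
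$$
L_n^w=L_n'+\mathsf E,\qquad L_n':=L_n^{h_{\Lambda_0}w_\mu},\qquad \mathsf E:=\sum_{\Lambda_0\le\Lambda\le2n}E_\Lambda .
$$
The kernel $\mathsf E$ will be the $E_n$ of Theorem~\ref{kernel2}.

\emph{The main term.}
For $g=h_{\Lambda_0}$ we have $M^g=U\ha(N/n)U^*$. Apply \eqref{UPsi} with $\eps=\kappa$, together with \eqref{phi}. The function $M^g\phi-g^{-1}\ha(N/n)\phi$ has norm $O(n^{3\kappa-1+D/2})$. On $\{n\theta>4n^{2\kappa}\}$ its norm is $O(n^{-k})$ for every $k$. Given $\tau$, choose $\kappa$ so that $3\kappa+\kappa(2\tau+D)\le1/2$. Then
\begin{equation}\label{mainterm}
\|L_n'(x,y)-L_n(x,y)/h(x)\|_{(\tau)}\le c(n^{-1/2}+n^{-\kappa\alpha}).
\end{equation}
By \eqref{point}, $L_n'$ satisfies \eqref{loc} with any prescribed $k$ if $\kappa$ is small. We fix $\kappa$. From here on $\eps>0$ is arbitrarily small and may change from line to line.

\emph{The remainder in $L_1$.}
By \eqref{UPsi}, the norm of $e_\Lambda$ on $\{n\theta>4\Lambda n^\eps\}$ is $O(n^{-k})$ for all $k$; for $\Lambda>n$ this set is empty. Sum \eqref{L1} over dyadic $R$ and use $|\varrho_\ell|\le c_k(1+\ell\theta)^{-k}$. For dyadic $\ell\in[1/2,n]$ this gives
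\begin{equation}\label{piece}
\|E_\Lambda^{(\ell)}\|_{(\tau)}\le cn^\eps\Lambda^{-\alpha}\min\{n/\ell,\Lambda\}^{(\tau+(D-3)/2)_+}.
\end{equation}
Take $\ell=1/2$ and recall that $\Lambda\ge n^\kappa$. For some $\eps'>0$ we obtain
\begin{equation}\label{Etau}
\|\mathsf E\|_{(\tau)}\le cn^{-\eps'}\qquad\text{if }\ 0\le\tau<\alpha-(D-3)/2 .
\end{equation}
Theorem~\ref{kernel1} follows from \eqref{mainterm}, \eqref{Etau}, and \eqref{point}.

\emph{The case $p\le1$.}
By hypothesis there is $\tau$ with
$$
D(1/p-1)+2\mu|\gamma|<\tau<\alpha-(D-3)/2 .
$$
H\"older's inequality and \eqref{geom} give
$$
\|W_n^\gamma \mathsf E(\cdot,\xi)\|_p\le c\|\mathsf E\|_{(\tau)}W_n(\xi)^\gamma\lambda_\xi^{1/p-1},\qquad\xi\in\cX_\nu .
$$
Theorem~\ref{kernel2} follows from \eqref{Etau} and the $p$-triangle inequality.

\emph{The case $p>1$.}
We first show that, for $1\le p\le\infty$ and $\alpha>\alpha_p+2\mu|\gamma|$,
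\begin{equation}\label{Ep}
\|W_n^\gamma \mathsf Ef\|_p\le cn^{-\eps'}\|W_n^\gamma f\|_p .
\end{equation}
Let $1\le p<2$, $\vartheta:=2/p-1$, and $\tau:=2\mu|\gamma|/\vartheta$. Write $E_\Lambda$ as the sum of the differences $E_\Lambda^{(\ell/2)}-E_\Lambda^{(\ell)}$, over dyadic $1\le\ell\le n$, and of $E_\Lambda^{(\ell)}$ for the largest such $\ell$. Put $R:=n/\ell$. By \eqref{L2}, each piece has norm at most $cn^\eps\Lambda^{-\alpha}R^{-1}$ on $L_2$. By \eqref{geom}, its norm with respect to $\|W_n^{\gamma/\vartheta}f\|_1$ is bounded by the right side of \eqref{piece}. Note that
$$
\vartheta\Big(\tau+\frac{D-3}2\Big)-(1-\vartheta)=\alpha_p+2\mu|\gamma| .
$$
Interpolation with change of weight therefore bounds the norm of the piece with respect to $\|W_n^\gamma f\|_p$ by
$$
cn^\eps\Lambda^{-\alpha+(\alpha_p+2\mu|\gamma|)_+}.
$$
There are $O(\log^2n)$ pieces and $\Lambda\ge n^\kappa$, so \eqref{Ep} follows for $1\le p<2$. The kernel $\mathsf E$ is symmetric, and duality gives the case $p>2$. The case $p=2$ follows by interpolation between two nearby exponents.

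It remains to apply \eqref{Ep} to $f:=\sum_{\xi\in\cX_\nu}\lambda_\xi a_\xi L^0_{2n}(\cdot,\xi)$. We have $\mathsf Ef=\sum\lambda_\xi a_\xi \mathsf E(\cdot,\xi)$. By \eqref{loc}, \eqref{geom}, and \eqref{max1},
$$
\|W_n^\gamma f\|_p\le c\Big\|\sum_{\xi\in\cX_\nu} W_n(\xi)^\gamma a_\xi\ONE_{R_\xi}\Big\|_p .
$$
This proves Theorem~\ref{kernel2}. \qed

\subsection{Proof of Lemma \ref{born}}\label{bornproof}
On functions of $x_1=\cos\theta$ the operator $S_m$ is the partial sum with respect to $\{p_j\}$, and $S_m(x,e_1)=\sum_{k\le m}p_k(x_1)p_k(1)$. Hence
$$
\mathcal B_nv=-\sum_{j,k\le 2n}\hc\Big(\frac{\max\{j,k\}}n\Big)p_j(\cos\theta)p_k(1)I_{jk},\qquad I_{jk}:=\int_{B^d}vp_jp_kw_\mu .
$$
Since $\hc(5/3)\ne0=\hc(2)$, there is $t_0\in(5/3,2)$ with $\hc\,'(t_0)\ne0$. Let $q:=\lfloor t_0n\rfloor$, and let $b\in C_c^\infty(0,\pi/2)$ equal $1$ on $[\pi/6,\pi/3]$. Put $v_n(\cos t):=b(t)e^{-2iqt}$ for $0\le t\le\pi$. Then $\|v_n\|_{C^\alpha}\le cn^\alpha$. On $Q$ we have $\pi/3\le\theta\le2\pi/3$.

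Put $\nu:=j+k-2q$. The terms with $\nu<-\sqrt n$ are smaller than any power of $n$, because $p_jp_k(\cos t)$ is a trigonometric polynomial of degree $j+k$. In the other terms $j,k\ge n$, and we use the expansion \cite[Theorem 8.21.9]{Sz}
$$
p_j(\cos t)=\sum_\pm e^{\pm ijt}A_\pm(1/j,t)+O(j^{-4}),
$$
which holds uniformly on compact subsets of $(0,\pi)$. Here $A_\pm$ are polynomials in $1/j$ with smooth coefficients, and $|A_\pm(0,t)|=c(\sin t)^{-\lambda}$. Only the product of the two terms with the plus sign contributes to $I_{jk}$. Thus $I_{jk}=I_\nu(1/j,1/k)+O(n^{-4})$, where $I_\nu$ is a polynomial whose coefficients decrease rapidly in $\nu$, and
$$
I_\nu(0,0)=\int_\T\Theta(t)e^{i\nu t}dt,\qquad\Theta\in C^\infty(\T),\qquad|\Theta|=c|b| .
$$
Also, $p_k(1)=c\big((k+\lambda)\Gamma(k+2\lambda)/\Gamma(k+1)\big)^{1/2}\sim k^\lambda$, and the $i$th derivative of this expression in $k$ is $O(k^{\lambda-i})$. Up to an error $O(n^{\lambda-2})$, the function $-\mathcal B_nv_n$ is therefore the sum of $\sum_jf(j)e^{\pm ij\theta}$ over $|\nu|\le\sqrt n$ and both signs, where
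$$
f(j):=\hc\Big(\frac{j_0+|j-j_0|}n\Big)A_\pm(1/j,\theta)\,p_k(1)\,I_\nu(1/j,1/k),\qquad j_0:=q+\frac\nu2,\quad k:=2j_0-j .
$$
As a function of a real variable, $f$ is continuous, supported in $[n,2n]$, and smooth except at $j_0$, where $f'$ jumps. Three integrations by parts give, for $|\xi|\ge1$,
$$
\int_\R f(j)e^{ij\xi}dj=-\frac{2\hc\,'(t_0)p_q(1)}{n\xi^2}A_\pm(0,\theta)I_\nu(0,0)e^{ij_0\xi}+O\Big(\frac{n^{\lambda-2}}{(1+\nu^2)\xi^2}\Big).
$$
By Poisson's formula we have to sum this over $\xi=\pm\theta+2\pi l$, $l\in\mathbb Z$. We sum over $\nu$ first:
$$
\sum_\nu I_\nu(0,0)e^{i\nu\xi/2}=2\pi\Theta(-\xi/2).
$$
This vanishes unless the sign is minus and $l$ is even, in which case it equals $2\pi\Theta(\theta/2)$. For all these $\xi$ we have $e^{iq\xi}=e^{-iq\theta}$, so no cancellation occurs, and
$$
|\mathcal B_nv_n|=\frac{4\pi p_q(1)}n\,\big|\hc\,'(t_0)A_-(0,\theta)\Theta(\theta/2)\big|\sum_{l\in\mathbb Z}\frac1{(\theta+4\pi l)^2}+O(n^{\lambda-2}).
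$$
On $Q$ this is at least $cn^{\lambda-1}=cn^{(D-3)/2}$. \qed

\end{document}
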